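\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A criterion for the Feller property of one-dimensional L\'evy processes conditioned to avoid a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic transform of a L\'evy process killed at the origin is studied for every one-dimensional L\'evy process which hits points. When its state space is the whole line, it is proved to be Feller if and only if neither the process nor its negative has a partial right inverse. This is an explicit condition on the L\'evy triplet. For symmetric processes it says that there is no Gaussian part, but in general it is strictly stronger. When it fails and the origin is regular, the transform is Feller on the line with a doubled origin. As an application, all excursion measures which leave a regular origin continuously are determined.
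\end{abstract}

\section{Introduction}

In It\^o's theory \cite{Ito}, the ways in which a Markov process killed at a point can be restarted there are described by a convex cone of excursion measures. For a L\'evy process killed at the origin, a closely related object is the \emph{$h$-path process}, that is, the process conditioned to avoid the origin. Its behavior for starting points near the origin reflects how many essentially different ways there are of leaving that point.

For Brownian motion there are two. The excursion measure is the sum of a positive and a negative part, and the $h$-path process is a three-dimensional Bessel process on each half-line. Its limits at $0+$ and $0-$ differ, so it is not Feller on $\bR$. Yano \cite[Theorem 1.5]{Y10} discovered that the opposite can happen for processes with jumps. He proved the Feller property for symmetric processes with a regular origin under two hypotheses: the harmonic function satisfies $h(x)/|x|\to\infty$ as $x\to0$, and the characteristic exponent is eventually monotone. He deduced that the excursion measure is extreme and that excursions start by oscillating.

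The harmonic function of an asymmetric process was constructed by Yano \cite{Y13}, Pant\'{\i} \cite{Pan} and Takeda--Yano \cite{TY}, under integrability conditions on the exponent. In the recurrent setting of \cite{TY}, Takeda \cite{Tak} extended the short-time results of \cite{Y10}. For oscillatory entrance he assumed, besides $h(x)/|x|\to\infty$, that $h$ stays away from zero at infinity, that $h(x)$ and $h(-x)$ are comparable near the origin, and that the increments of the resolvent density satisfy a pointwise limit relation.

Here we decide exactly when the Feller property holds. We assume no symmetry, monotonicity or integrability, and the origin need not be regular.

\subsection*{Main theorems}

Let $\{(X_t),(\cF_t),(P_x)\}$ be a one-dimensional L\'evy process with $P_0[\e^{i\lambda X_t}]=\e^{-t\Psi(\lambda)}$, where
\[
\Psi(\lambda)=-ia_0\lambda+v\lambda^2+\int(1-\e^{i\lambda x}+i\lambda x1_{\{|x|<1\}})\,\nu(\mathrm{d}x).
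\]
Write $T_x=\inf\{t>0:X_t=x\}$ and $\bR^*=\bR\setminus\{0\}$. Our only standing assumption is that the process hits points:
\begin{quote}
{\bf (A)} The set $\{x:P_x(T_0<\infty)>0\}$ has positive Lebesgue measure.
\end{quote}
Exactly one of the following then holds (Theorem \ref{KB}):
\begin{quote}
{\bf (R)} The paths have unbounded variation, and $0$ is regular for itself;\\
{\bf (I)} The paths have bounded variation with drift $b\ne0$, and $0$ is irregular for itself.
\end{quote}
The resolvent has a density $u_q$ such that $P_x[\e^{-qT_0}]=c_qu_q(-x)$ for a constant $c_q>0$. Set
\[
h_q(x)=\frac1{c_q}-u_q(-x)=\frac{P_x[1-\e^{-qT_0}]}{c_q},\qquad q>0 .
\]
The number $\delta=h_q(0)$ does not depend on $q$, and it is zero exactly in case (R). Let $P^0_x$ be the law of the process killed at $T_0$, and let $\zeta$ denote the lifetime. In case (R), let $\vn$ be the excursion measure, normalized by $\vn[1-\e^{-q\zeta}]=c_q$. In case (I), set $\vn=P^0_0/\delta$.

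We call a locally bounded Borel function $h:\bR\to[0,\infty)$ \emph{admissible} if it is subadditive, $h(0)=\delta$, and
\[
P^0_x[h(X_t)]=h(x),\qquad \vn[h(X_t)]=1,\qquad x\in\bR^*,\ t>0 .
\]
The family $h_q$ has limit points as $q\to0+$, and all of them are admissible (Lemma \ref{exist}). The functions used in \cite{Y10,Y13,Pan,TY,Tak}, including the family $h^{(\gamma)}$ of \cite{TY}, are admissible. We fix any admissible $h$. The $h$-path process is defined on $S=\{0\}\cup\{h>0\}$ by
\[
\mathrm{d}P^h_x|_{\cF_t}=\frac{h(X_t)}{h(x)}\dd P^0_x|_{\cF_t}\quad(x\ne0),\qquad
\mathrm{d}P^h_0|_{\cF_t}=h(X_t)\dd\vn|_{\cF_t},
\]
and its semigroup is denoted by $T^h_t$. We have $S=\bR$ except for some spectrally one-sided processes, for which $S$ is a closed half-line (Lemma \ref{pos}).

A \emph{partial right inverse} of $X$ is an increasing process $(K_x)$ such that, under $P_0$, $X_{K_x}=x$ for all $x$ in a random interval $[0,\xi)$ with $\xi>0$. For $0<x<1$ put $D_\pm(x)=\int_0^x\mathrm{d}y\int_y^1\nu(\{z:\pm z>s\})\dd s$. With the convention $1/0=\infty$, set
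\[
I_\pm=\int_{\{0<\pm x<1\}}\frac{x^2\,\nu(\mathrm{d}x)}{D_\mp(|x|)},\qquad
J_\pm=\int_{\{0<\pm x<1\}}\frac{x^2\,\nu(\mathrm{d}x)}{D_\mp(|x|)^2}.
\]
Finally, consider the condition
\begin{quote}
{\bf (B)} $h(x)/|x|\to\infty$ as $x\to0$.
\end{quote}
Our main theorem is the following.

\begin{theorem}\label{main}
Assume {\bf (A)}. If $S=\bR$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T^h_t$ is a Feller semigroup on $\bR$;
\item[\rm(ii)] $P^h_x$ has a weak limit on the Skorokhod space as $x\to0$ in $\bR^*$;
\item[\rm(iii)] the condition {\bf (B)} holds;
\item[\rm(iv)] neither $X$ nor $-X$ has a partial right inverse;
\item[\rm(v)] in case {\rm(R)}, $v=0$ and $J_+=J_-=\infty$; in case {\rm(I)}, $\nu(\{x:bx>0\})=\infty$.
\end{itemize}
If $S$ is a half-line, then $T^h_t$ is always a Feller semigroup on $S$.
\end{theorem}

\begin{corollary}\label{sym}
For a symmetric process satisfying {\bf (A)}, the $h$-path process with $h=\lim_{q\to0+}h_q$ is Feller if and only if $v=0$.
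\end{corollary}

The next theorem describes what happens when the criterion fails. Let $\bR^\dagger$ be the disjoint union of two closed half-lines $(-\infty,0-]$ and $[0+,\infty)$. Let $\Omega^\pm$ be the set of paths with $\pm X_t>0$ for all small $t>0$. Let $\Omega^{+,-}$ be the set of paths which take both signs at arbitrarily small times.

\begin{theorem}\label{split}
Assume {\rm(R)} and $S=\bR$, and suppose that {\bf (B)} fails. Then the restriction of $T^h_t$ to $\bR^*$ extends to a Feller semigroup on $\bR^\dagger$. As $x\to0\pm$, the law $P^h_x$ converges weakly to a law $P^h_{0\pm}$ carried by $\Omega^\pm$, and
\[
P^h_0=p_+P^h_{0+}+p_-P^h_{0-}.
\]
If $v>0$, then $p_\pm>0$ are proportional to $\lim_{x\to0\pm}h(x)/|x|$. If $v=0$, then exactly one of $J_\pm$ is finite, and $p_\pm=1$ for that sign.
\end{theorem}

Let $\cE^c$ be the cone of \emph{excursion measures with continuous entrance}. These are the measures $\vm$ which are carried by paths with $X_0=0$, $\zeta>0$ and $X_t\neq0$ for $0<t<\zeta$, are Markov at positive times with the killed semigroup, and satisfy $\vm[1-\e^{-\zeta}]<\infty$.

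\begin{theorem}\label{cone}
Assume {\rm(R)}. If $v=0$ and $J_+=J_-=\infty$, then $\cE^c=\{a\vn:a\ge0\}$. Otherwise there are non-zero measures $\vm_\pm$, carried by $\Omega^\pm$, such that $\cE^c=\{a_+\vm_++a_-\vm_-:a_\pm\ge0\}$.
\end{theorem}

We also obtain the sharp forms of Corollaries 1.1--1.3 of \cite{Y10}.

\begin{corollary}[Extremeness property]\label{ext}
Assume {\rm(R)}. Then $\vn$ is an extreme direction if and only if $\cF_{0+}$ is trivial under $\vn$, and this holds if and only if $v=0$.
\end{corollary}

\begin{corollary}[Entrance behavior]\label{osc}
Assume {\rm(R)} and $v=0$. Then $\vn$ and $P^h_0$ are carried by $\Omega^+$ if $I_+<\infty$, by $\Omega^-$ if $I_-<\infty$, and by $\Omega^{+,-}$ if $I_+=I_-=\infty$.
\end{corollary}

\begin{example}
Let $v=0$, $1<\alpha<2$, $0<\beta\le\alpha$ and
\[
\nu(\mathrm{d}x)=\bigl(|x|^{-1-\alpha}1_{(-1,0)}(x)+x^{-1-\beta}1_{(0,1)}(x)\bigr)\dd x .
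\]
Then (R) holds, $S=\bR$ and $I_-=J_-=\infty$. Moreover, $J_+<\infty$ if and only if $\beta<2\alpha-2$, and $I_+<\infty$ if and only if $\beta<\alpha$ (compare \cite[Corollary 4]{DS}). There are thus three regimes:
\begin{itemize}
\item for $\beta<2\alpha-2$, the $h$-path process is not Feller, although there is no Gaussian part and $\vn$ is extreme;
\item for $2\alpha-2\le\beta<\alpha$, it is Feller, but leaves the origin on the positive side;
\item for $\beta=\alpha$, it is Feller and leaves the origin by oscillating.
\end{itemize}
An asymmetric Cauchy process with jumps of both signs has $D_\pm(x)\asymp x\log(1/x)$ near $0$, so its $h$-path process is Feller. For this process $1/(q+\Psi)$ is not integrable, so it lies outside the setting of \cite{TY,Tak}.
\end{example}

The paper is organized as follows. Section \ref{prel} collects known facts, and Section \ref{harm} studies admissible functions. Section \ref{key} determines the limits of the killed resolvent at the origin. The results above are proved in Section \ref{feller}.

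\subsection*{Remarks}

\begin{remark}
The proof in \cite{Y10} rests on pointwise estimates for the increments of $u_q$, and this is where monotonicity of the exponent is used. We test the killed resolvent against smooth functions instead. Positivity and conservation of mass then do the work of those estimates.
\end{remark}

\begin{remark}
Right inverses were introduced by Evans \cite{Ev} and Winkel \cite{Win}. The equivalence of (iv) and (v) is the theorem of Doney--Savov \cite{DS}, and the test $I_+<\infty$ for creeping is due to Vigon \cite{Vig}. What we add is the connection with the $h$-path process.

When $X$ has a partial right inverse, $\vm_-$ is a multiple of the excursion measure away from the minimal one, which was described by Savov--Winkel \cite{SW}. Indeed, \eqref{R} below, applied to exponentials, gives the formula of \cite{Ev,Win} for its entrance law. The new point in Theorem \ref{cone} is that the list is complete.
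\end{remark}

\begin{remark}
Zero--one laws and path behavior at the last exit from a point go back to Millar \cite{Mil}. For $v>0$, the splitting of $\vn$ according to the initial sign is in \cite{Win}. The link between creeping and the initial sign is noted in \cite[Section 3]{DS}, and $\lim h(x)/|x|$ is used to determine that sign in \cite{Tak}. Corollaries \ref{ext} and \ref{osc} overlap with these works, and are included as applications. When $S$ is a half-line, the $h$-path process is a process conditioned to keep its sign; see Chaumont--Doney \cite{CD}.
\end{remark}

\section{Preliminary facts}\label{prel}

We assume {\bf (A)} from now on. Functions are extended by zero at the cemetery. We write $U_q$ for the resolvent of $X$, and $P^0_t$ and $U^0_q$ for the semigroup and resolvent of the killed process.

\subsection{The resolvent density}

\begin{theorem}[Kesten \cite{Kes}, Bretagnolle \cite{Bre}; see {\cite[Theorems 43.3, 43.19, 43.21]{Sato}}]\label{KB}
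The function $\Re\frac1{q+\Psi}$ is integrable, and either {\rm(R)} or {\rm(I)} holds. There are a bounded function $u_q$ and a constant $c_q>0$ such that
\[
U_qg(x)=\int g(x+y)u_q(y)\dd y,\qquad P_x[\e^{-qT_0}]=c_qu_q(-x),\qquad x\in\bR .
\]
In case {\rm(R)}, $u_q$ is continuous and $u_q(0)=1/c_q$. In case {\rm(I)} with $b>0$, it is continuous on $\bR^*$ and $u_q(0-)=u_q(0)<u_q(0+)=1/c_q$. The case $b<0$ follows by reflection.
\end{theorem}

The resolvent equation $u_r-u_q=(q-r)u_q*u_r$ therefore holds at every point. Its right-hand side is continuous, so $\delta=|u_q(0+)-u_q(0-)|$ does not depend on $q$. Also, $1/c_q=\sup u_q$ is non-increasing in $q$.

By the strong Markov property, $x\mapsto P_x[\e^{-qT_0}]$ is supermultiplicative, so $h_q$ is subadditive. It is continuous and positive on $\bR^*$, and it tends to $1/c_q$ as $|x|\to\infty$. Moreover $P^0_th_q\le h_q$.

\subsection{Killed process and excursions}

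The measure $\vn$ is Markov with the semigroup $P^0_t$, and
\begin{equation}\label{N}
N_qg:=\int_0^\infty\e^{-qt}\vn[g(X_t)]\dd t=c_qU_qg(0).
\end{equation}
For case (R), see \cite[Section 2.5]{Y10}. In case (I), this is the strong Markov property at $T_0$. That property also gives $U^0_qg(x)=U_qg(x)-c_qu_q(-x)U_qg(0)$, which we rewrite as
\begin{equation}\label{basic}
U^0_qg(x)=U_qg(x)-U_qg(0)+h_q(x)N_qg .
\end{equation}
This holds whenever $U_q|g|$ is finite. In particular, $U^0_q1=c_qh_q/q$.

\subsection{Right inverses and creeping}

The process \emph{creeps upward} if, with positive probability, its position at the first passage above a level $y>0$ is exactly $y$. This property does not depend on $y$.

\begin{theorem}[\cite{Ev,Win,DS,Vig}]\label{PRI}
\begin{itemize}
\item[\rm(a)] $X$ has a partial right inverse if and only if $\lim_{x\to0+}P_0[1-\e^{-T_x}]/x<\infty$.
\item[\rm(b)] In case {\rm(R)}, this holds if and only if $v>0$ or $J_+<\infty$. In case {\rm(I)}, it holds if and only if $b>0$ and $\nu((0,\infty))<\infty$.
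\item[\rm(c)] In case {\rm(R)} with $v=0$, the process creeps upward if and only if $I_+<\infty$. It cannot creep in both directions, and $J_+<\infty$ implies $I_+<\infty$.
\end{itemize}
\end{theorem}

The limit in (a) exists by subadditivity; see \eqref{slope} below. For (a), see the proof of \cite[Lemma 6]{DS} and \cite[Section 3]{SW}. Parts (b) and (c) are Theorem 1 and Remarks 2 and 3 of \cite{DS}. For $v=0$, that theorem also requires $\nu((-\infty,0))=\infty$. This follows from $J_+<\infty$, since otherwise $D_-(x)=O(x)$ and $\nu((0,1))=\infty$.

By (c), we have
\begin{equation}\label{notboth}
J_++J_-=\infty\qquad\text{in case (R) with }v=0 .
\end{equation}

\section{Harmonic functions for the killed process}\label{harm}

\subsection{Existence}

The following lemma shows that our results are never vacuous. Its proof uses the resolvent equation as in \cite[Section 4.1]{Y10}, together with a dominating function as in \cite{Pan}.

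\begin{lemma}\label{exist}
Every sequence $r\to0+$ has a subsequence along which $h_r$ converges pointwise. Every such limit is admissible.
\end{lemma}

\begin{proof}
Write $\theta=\Re\Psi$ and $K=\sup_{0<r\le1}\Re\frac1{r+\Psi}$. Since $1/(1+\Psi)$ is the Fourier transform of the probability density $u_1$, the function $\Psi$ has no zero in $\bR^*$ and $|\Psi|\to\infty$. Hence, for $|\lambda|\ge1$,
\[
K\le\frac{1+\theta}{|\Psi|^2}\le C\,\Re\frac1{1+\Psi}.
\]
For $|\lambda|\le1$ we have $K\le\min\{1/\theta,1/|\Psi|\}$ and $|\Psi(\lambda)|\ge c\lambda^2$.

Fourier inversion of $u_r(x)+u_r(-x)$, which tends to $2/c_r-\delta$ as $x\to0$, gives
\[
h_r(x)+h_r(-x)=\delta+\frac1\pi\int(1-\cos\lambda x)\Re\frac1{r+\Psi(\lambda)}\dd\lambda,\qquad x\ne0 .
\]
So for $r\le1$ we have $h_r\le\bar h$, where $\bar h(x)=\delta+\frac1\pi\int(1-\cos\lambda x)K(\lambda)\dd\lambda$. This function is locally bounded and satisfies $\bar h(x+y)\le2\bar h(x)+2\bar h(y)$. By the bounds on $K$,
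\[
qU_q\bar h(0)=\delta+\frac1\pi\int\frac{q\theta+|\Psi|^2}{|q+\Psi|^2}\,K\dd\lambda<\infty .
\]
Thus $U_q\bar h$ is finite everywhere.

Integrating $ru_r(-x)\ge r/c_r-r\bar h(x)$ over $[-L,L]$ gives $\limsup_{r\to0}r/c_r\le1/(2L)$ for every $L$. Hence $ru_r\to0$ uniformly. By the resolvent equation,
\begin{equation}\label{Uhr}
qU_qh_r(x)=h_r(x)+\frac{qu_q(-x)-ru_r(-x)}{q-r},\qquad r<q .
\end{equation}
Choose a subsequence along which $h_r/(1+\bar h)$ converges weak$^*$ in $L^\infty$. Then $U_1h_r$ converges pointwise, and so does $h_r$ by \eqref{Uhr}.

Any pointwise limit $h$ is subadditive and locally bounded, with $h(0)=\delta$. Dominated convergence in \eqref{Uhr} gives
\begin{equation}\label{star}
qU_qh(x)=h(x)+u_q(-x),\qquad q>0,\ x\in\bR .
\end{equation}
By \eqref{N} and \eqref{basic}, $qN_qh=1$ and $qU^0_qh=h$. Fatou's lemma gives $P^0_th\le h$, so $P^0_th(x)$ and $\vn[h(X_t)]$ are non-increasing in $t$. By uniqueness of Laplace transforms, they equal $h(x)$ and $1$.
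\end{proof}

\subsection{Several properties of $h$}

Let $h$ again be any admissible function. It satisfies \eqref{star}, by \eqref{N} and the strong Markov property at $T_0$. Subadditivity gives $|h(x+z)-h(x)|\le\max\{h(z),h(-z)\}$. Let $\tilde h$ be $1$ plus the convolution of $h$ with a smooth compactly supported probability density. Then
\begin{equation}\label{tilde}
\tilde h-h\ \text{ and }\ \tilde h'\ \text{ are bounded},\qquad 1+h\le C\tilde h .
\end{equation}
Since $U_q$ maps bounded Borel functions to continuous ones, $U_qh$ is continuous. By \eqref{star}, $h-h_q$ is continuous, and it vanishes at $0$. In particular, $h$ is continuous on $\bR^*$ and $h(0\pm)=h_q(0\pm)$.

The description of the zeros in the next lemma is known when $1/(q+\Psi)$ is integrable; see \cite{Tak} and \cite[Proposition 2.6]{Zh}. We also need the lower bound at infinity.

\begin{lemma}\label{pos}
Either $S=\bR$, or $S=[0,\infty)$ and $X$ has no positive jumps, or $S=(-\infty,0]$ and $X$ has no negative jumps. In all cases, $\inf\{h(x):x\in S,\ |x|\ge\eps\}>0$ for every $\eps>0$.
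\end{lemma}

\begin{proof}
Replacing $X$ by $-X$ if necessary, we may assume that $P_0[\e^{-T_z}]\to1$ as $z\to0+$. Then $P_0(T_z<\infty)>0$ for all $z>0$. We first show that
\begin{equation}\label{harn}
h(x)\ge h(y)P_x(T_y\le T_0)\qquad\text{for distinct }x,y\in\bR^*,
\end{equation}
where the event includes $\{T_y=T_0=\infty\}$. Let $c_0=\lim_{q\to0+}c_q$.

If $c_0=0$, then $P_x(T_0=\infty)=\lim c_qh_q(x)=0$, because $h_q\le\bar h$. So \eqref{harn} follows by optional stopping of the right-continuous martingale $h(X_t)1_{\{t<T_0\}}$.

If $c_0>0$, then $u_0=\lim u_q$ is bounded and $u_0=u_1+u_1*u_0$. By \eqref{star}, the function $H(x)=h(x)+u_0(-x)$ satisfies $U_1H=H$, and so it is continuous. Each $H(\cdot+z)-H$ is bounded and $U_1$-invariant. Since $U_1(0,\cdot)$ is an absolutely continuous probability measure, the Choquet--Deny theorem \cite{CDe} shows that this difference is constant. Thus $H$ is affine and non-negative, so $H\equiv H(0)=1/c_0$. This means that $c_0h(x)=P_x(T_0=\infty)$. Now \eqref{harn} follows from the strong Markov property at $T_y$ and from $c_0h(y)\le1$.

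Apply \eqref{harn} to the pairs $(x+y,y)$ and $(x,-y)$, where $y>0$ and $x\ne0,-y$. Since $P_{x+y}(T_y\le T_0)=P_x(T_0\le T_{-y})$, we get
\[
h(x+y)h(-y)+h(x)h(y)\ge h(y)h(-y).
\]
As $|x|\to\infty$, we have $P_x(T_{x+y}<T_0)\to P_0(T_y<\infty)>0$. So \eqref{harn} also gives $h(x+y)\le C_yh(x)$ for large $|x|$. Therefore
\begin{equation}\label{liminf}
h(y)h(-y)>0\text{ for some }y>0\quad\Longrightarrow\quad\liminf_{|x|\to\infty}h(x)>0 .
\end{equation}
This proves the lemma if $h$ has no zero in $\bR^*$.

Suppose that $h(x)=0$ for some $x\ne0$. Since $P_x(T_{x+z}<T_0)\to1$ as $z\to0+$, \eqref{harn} shows that $h$ vanishes on a right neighborhood of $x$. By continuity, $h$ vanishes on $[x,0)$ if $x<0$, and on $[x,\infty)$ if $x>0$.

If $h$ has a negative zero, subadditivity shows that $h=0$ on $(-\infty,0)$, and then that $h$ is non-decreasing. It has no positive zero, since $\vn[h(X_t)]=1$. If $h$ has a positive zero but no negative one, \eqref{liminf} forces $h=0$ on $(0,\infty)$, and $h$ is then non-increasing. In both cases the lower bound follows from monotonicity.

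Finally, by invariance, the killed process cannot move from the half-line where $h=0$ to the one where $h>0$. This excludes jumps in that direction.
\end{proof}

\section{Key lemmas}\label{key}

\subsection{Limits of the killed resolvent}

Let $w$ be $h$ or one of the functions $h_q$. Then
\begin{equation}\label{slope}
s_\pm(w):=\lim_{x\to0\pm}\frac{w(x)}{|x|}=\sup_{x>0}\frac{w(\pm x)}x\in[0,\infty].
\end{equation}
Indeed, for the sign $+$, this is clear if $w(0+)>0$. If $w(0+)=0$, it follows by letting $x\to0+$ in $w(y)\le(y/x)w(x)+\sup_{(0,x)}w$. The other sign is similar.

We write $s^q_\pm=s_\pm(h_q)\in(0,\infty]$. Let $\cG$ be the class of functions $g$ which are continuous on $\bR^*$ and satisfy $|g|\le C(1+h)$ for some $C$.

\begin{lemma}\label{limit}
Fix $q>0$ and a sign. As $x\to0\pm$, the measures $\mu_x=U^0_q(x,\cdot)/h_q(x)$ converge weakly to a measure $R^\pm_q$ of total mass $c_q/q$, which is determined by
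\begin{equation}\label{R}
R^\pm_qg=N_qg\pm\frac1{s^q_\pm}\int g'(y)u_q(y)\dd y,\qquad g\in C^\infty_c(\bR).
\end{equation}
Moreover, $\limsup_{x\to0\pm}\mu_x[1+h]<\infty$. If $s^q_\pm=\infty$ or {\rm(R)} holds, then $R^\pm_q(\{0\})=0$ and $\mu_x[g]\to R^\pm_qg$ for every $g\in\cG$.
\end{lemma}

\begin{proof}
Let $g$ be smooth, with $g'$ bounded and $U_q|g|$ finite. Then $(U_qg)'=U_qg'$. Dividing \eqref{basic} by $h_q(x)$, we see that $\mu_x[g]$ converges to the right-hand side of \eqref{R}.

Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $L\ge1$ put $g_L(y)=\tilde h(y)\chi(y/L)$. By \eqref{tilde}, $\tilde h$ grows at most linearly, so $|g_L'(y)|\le C1_{\{|y|\ge L\}}$ with $C$ independent of $L$. Since $N_q\tilde h<\infty$, the right-hand side of \eqref{R} for $g=g_L$ tends to $0$ as $L\to\infty$. Hence
\begin{equation}\label{UI}
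\lim_{L\to\infty}\limsup_{x\to0\pm}\int_{\{|y|>2L\}}(1+h)\dd\mu_x=0 .
\end{equation}
All the $\mu_x$ have mass $c_q/q$. Weak convergence and the bound on $\mu_x[1+h]$ follow.

If $s^q_\pm=\infty$, then $R^\pm_q=N_q$, which is absolutely continuous. In case (R), apply \eqref{R} to $\phi(\cdot/\eps)$, where $0\le\phi\in C_c^\infty$ and $\phi(0)=1$. As $\eps\to0$, the first term tends to $0$. The integral in the second term is $\int\phi'(z)u_q(\eps z)\dd z$, which tends to $u_q(0)\int\phi'=0$. So $R^\pm_q(\{0\})=0$ in both cases. The last assertion follows from this and \eqref{UI}.
\end{proof}

\subsection{The resolvent of the transformed process}

From now on, $w$ stands for $h$ or $h_1$. The second choice is useful because $h_1$ never vanishes on $\bR^*$. Put $S^*=\{x\in\bR^*:w(x)>0\}$. In both cases $P^0_tw\le w$, and $w$ is bounded below on $S^*\cap\{|x|\ge\eps\}$ for every $\eps>0$.

\begin{lemma}\label{ratio}
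For each sign and each $q>0$, we have $s_\pm(w)=\infty$ if and only if $s^q_\pm=\infty$. If the corresponding half-line lies in $S^*$, then $\rho^\pm_q=\lim_{x\to0\pm}h_q(x)/w(x)$ exists in $(0,\infty)$. It equals $1$ if $s_\pm(w)=\infty$, and $s^q_\pm/s_\pm(w)$ otherwise.
\end{lemma}

\begin{proof}
On $\bR^*$ we have $w=U^0_qg$ for some $g\in\cG$ with $N_qg=1$. For $w=h$, take $g=qh$. For $w=h_1$, take $g=(1+(q-1)U^0_11)/c_1$, and use the resolvent equation together with $N_1=N_q+(q-1)N_qU^0_1$.

Thus $w(x)/h_q(x)=\mu_x[g]$. By Lemma \ref{limit}, this tends to $1$ if $s^q_\pm=\infty$, and it remains bounded in any case. Finally, \eqref{slope} gives $s_\pm(w)>0$ when $w$ is positive on that half-line.
\end{proof}

For a bounded continuous function $f$ on $S^*$, extend $fw$ by zero outside $S^*$, so that $fw\in\cG$. Define
\[
V_qf=U^0_q(fw)/w\qquad\text{on }S^* .
\]
For $w=h$, this is the resolvent of the $h$-path process. Consider a half-line contained in $S^*$. Lemmas \ref{limit} and \ref{ratio} give
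\begin{equation}\label{bdry}
V_qf(0\pm)=\rho^\pm_qR^\pm_q(fw),
\end{equation}
provided that $s_\pm(w)=\infty$, or (R) holds, or $fw\in C_c^\infty(\bR^*)$. In particular, under {\bf (B)} both limits equal $N_q(fw)$.

\begin{lemma}\label{mix}
Suppose that {\bf (B)} fails. Put $p_\pm=s_\pm(w)/(s_+(w)+s_-(w))$, read as $1$ if $s_\pm(w)=\infty$. Then
\[
N_q(fw)=p_+V_qf(0+)+p_-V_qf(0-),
\]
where a term with $p_\pm=0$ is omitted.
\end{lemma}

\begin{proof}
If one slope is infinite, this is \eqref{bdry}. Suppose that both are finite. Then $\delta=0$, so (R) holds. By \eqref{R},
\begin{equation}\label{sum}
s^q_+R^+_q+s^q_-R^-_q=(s^q_++s^q_-)N_q .
\end{equation}
From $h=qU^0_qh$ and Lemma \ref{limit} we get $s_\pm(h)=qs^q_\pm R^\pm_qh$. Applying \eqref{sum} to $qh$ gives $s^q_++s^q_-=s_+(h)+s_-(h)$ for all $q$. So this number equals $s_+(w)+s_-(w)$ for both choices of $w$.

Now apply \eqref{sum} to $fw$ and use \eqref{bdry}. If $p_\pm=0$, then $w=h$ and $R^\pm_qh=0$, so the corresponding term vanishes.
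\end{proof}

\section{Feller property of the $h$-path process}\label{feller}

\subsection{Feller property of the resolvent}

Let $E=S^*\cup\{0\}$ if {\bf (B)} holds or $S^*$ is a half-line, and let $E=\bR^\dagger$ otherwise. Write $\partial=E\setminus S^*$. This set has one or two points.

\begin{proposition}\label{Q}
Suppose that {\rm(R)} holds, or {\bf (B)} holds, or $S^*$ is a half-line. Then there is a sub-Markov Feller semigroup $Q_t$ on $E$ such that $Q_tf=P^0_t(fw)/w$ on $S^*$. Its resolvent at the points of $\partial$ is given by \eqref{bdry}. For $t>0$ and $f\in C_0(E)$,
\begin{equation}\label{nQ}
\vn[(fw)(X_t)]=
\begin{cases}
Q_tf(0)&\text{if $\partial$ is one point},\\
p_+Q_tf(0+)+p_-Q_tf(0-)&\text{otherwise}.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
If (I) holds and $S^*$ is a half-line, then $w$ tends to $\delta>0$ at its end point, so the slope there is infinite. Thus, under each of the hypotheses, \eqref{bdry} and the last assertion of Lemma \ref{limit} apply on every half-line in $S^*$.

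\emph{Step 1: $V_q$ acts on $C_0(E)$.} Let $f\in C_c(E)$. Then $fw$ is bounded with bounded support, so $U_q(fw)$ and $U_q|fw|$ belong to $C_0(\bR)$. By \eqref{basic}, $V_qf$ is continuous on $S^*$. It vanishes at infinity, because $|V_qf|\le U_q|fw|/w$ and $w$ is bounded below there. By \eqref{bdry}, it extends continuously to $E$.

Since $P^0_tw\le w$, the operators $qV_q$ are positive contractions, and so they map $C_0(E)$ into itself. They satisfy the resolvent equation. Here, if $S^*$ is a half-line, we use that $U^0_q(fw)$ vanishes on the opposite half-line. Consequently, the closure $\mathcal{C}$ of their common range consists of those $f\in C_0(E)$ for which $qV_qf\to f$ uniformly as $q\to\infty$. We show that $\mathcal{C}=C_0(E)$.

\emph{Step 2: $\varphi_q:=U^0_q1/w\to0$ uniformly on $S^*$ as $q\to\infty$.} These functions decrease in $q$. Away from the origin, the claim follows from $\varphi_q\le1/(qw)$. For $q\ge1$ write $U^0_q1=U^0_1g_q$, where $g_q=1-(q-1)U^0_q1$. Then $0\le g_q\le1$ and $g_q\to0$ pointwise on $\bR^*$. Since $R_1^\pm$ does not charge $0$,
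\[
\varphi_q(0\pm)=\rho^\pm_1R^\pm_1g_q\longrightarrow0 .
\]
Dini's theorem on each side of the origin completes this step.

\emph{Step 3: $\mathcal{C}$ contains every $f\in C_0(E)$ which vanishes on $\partial$.} Let $k\in C^\infty_c(S^*)$, and let $\mathcal{A}$ be the generator of $X$. We have $U_q(qk-\mathcal{A}k)=k$ and $k(0)=0$, so $U^0_q(qk-\mathcal{A}k)=k$. Hence
\[
\|qV_q(k/w)-k/w\|\le\|\mathcal{A}k\|\,\|\varphi_q\|\longrightarrow0 .
\]
The functions $k/w$ are dense among those which vanish on $\partial$.

\emph{Step 4: the range of $V_1$ takes arbitrary values on $\partial$.} We must show that the functionals $f\mapsto V_1f(o)$, $o\in\partial$, are linearly independent. If $\partial$ is one point, the functional is $f\mapsto N_1(fw)$, by \eqref{bdry} and Lemma \ref{mix}, and it is non-zero.

If $\partial$ has two points, then $R^+_1$ and $R^-_1$ are carried by $\bR^*$ and have the same mass. They are different, since
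\[
R^+_1g-R^-_1g=\Bigl(\frac1{s^1_+}+\frac1{s^1_-}\Bigr)\int g'u_1\dd y ,
\]
where the coefficient is positive and $u_1$ is not constant. So they are linearly independent. The same is true after multiplication by $w$, which is positive on $\bR^*$.

Steps 3 and 4 give $\mathcal{C}=C_0(E)$. By the Hille--Yosida theorem, $V_q$ is the resolvent of a Feller semigroup $Q_t$. For $f\in C_c(E)$ and $x\in S^*$, the functions $P^0_t(fw)(x)$ and $\vn[(fw)(X_t)]$ are right-continuous in $t>0$. The remaining assertions therefore follow from \eqref{bdry}, Lemma \ref{mix} and uniqueness of Laplace transforms.
\end{proof}

Let $Q_x$ denote the law of the Feller process started at $x\in E$. For $x\in S^*$ it is the $w$-transform of $P^0_x$, so the process does not visit $\partial$. For $o\in\partial$ the resolvent does not charge $\partial$. The Markov property then shows that, under $Q_o$, the process does not visit $\partial$ at positive times. When $E=\bR^\dagger$, right-continuity in $\bR^\dagger$ shows that $Q_{0\pm}$ is carried by $\Omega^\pm$.

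\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w=h$. If {\bf (B)} holds or $S$ is a half-line, then $E=S$, and $T^h_t=Q_t$ by Proposition \ref{Q}. This proves (iii)$\Rightarrow$(i) and the last assertion. The implication (i)$\Rightarrow$(ii) holds for every Feller process \cite[Theorem 4.2.5]{EK}.

Assume $S=\bR$ and (ii), and suppose that {\bf (B)} fails. Let $g\in C^\infty_c(\bR^*)$ and $f=g/h$. The functional $\int_0^\infty\e^{-t}f(X_t)\dd t$ is bounded and continuous on the Skorokhod space, so $V_1f(0+)=V_1f(0-)$. By \eqref{bdry}, \eqref{R} and \eqref{N}, this says that
\[
\Bigl(\frac{\rho^+_1}{s^1_+}+\frac{\rho^-_1}{s^1_-}\Bigr)\int g'u_1\dd y=(\rho^-_1-\rho^+_1)\,c_1\int gu_1\dd y .
\]
The coefficient on the left is positive. Hence $u_1'=\kappa u_1$ on $\bR^*$ in the sense of distributions, with the same constant $\kappa$ on both half-lines. Being a probability density, $u_1$ must vanish on one half-line and be an exponential density on the other. Taking Fourier transforms, we find $\Psi(\lambda)=-ib\lambda$, so $X$ is a pure drift. But then $h(x)=P^0_th(x)=0$ for $bx<0$ and large $t$. This contradicts $S=\bR$, and so (ii)$\Rightarrow$(iii).

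For $x>0$ we have $c_1h_1(-x)=P_0[1-\e^{-T_x}]$. By Lemma \ref{ratio} and Theorem \ref{PRI}(a),
\begin{equation}\label{dict}
s_\mp(w)<\infty\quad\Longleftrightarrow\quad\pm X\text{ has a partial right inverse}.
\end{equation}
This proves (iii)$\Leftrightarrow$(iv). The equivalence (iv)$\Leftrightarrow$(v) is Theorem \ref{PRI}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
Symmetry excludes case (I). The limit $h$ exists by \cite{Y10} and is even, so $S=\bR$. Since $J_+=J_-$, the claim follows from \eqref{notboth} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Apply Proposition \ref{Q} with $w=h$. The semigroup is conservative, since \eqref{bdry} with $f=1$ gives $qV_q(0\pm,\bR^*)=1$. Let $P^h_{0\pm}$ be the image of $Q_{0\pm}$ under the identification of the two origins. The weak convergence follows from \cite[Theorem 4.2.5]{EK}. The mixture formula follows from \eqref{nQ} and the Markov property. The description of $p_\pm$ follows from Lemma \ref{mix}, \eqref{dict}, Theorem \ref{PRI}(b) and \eqref{notboth}.
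\end{proof}

\subsection{Extremeness property}

\begin{proof}[Proof of Theorem \ref{cone}]
Apply Proposition \ref{Q} with $w=h_1$. By \eqref{dict} and Theorem \ref{PRI}(b), the set $\partial$ is one point exactly when $v=0$ and $J_+=J_-=\infty$.

For $o\in\partial$, the measures $\eta_t(\mathrm{d}y)=Q_t(o,\mathrm{d}y)/h_1(y)$ on $\bR^*$ form an entrance law for $P^0_t$. By \eqref{bdry}, $\int_0^\infty\e^{-t}\eta_t(\bR^*)\dd t=c_1$. Let $\vm_o$ be the Markov measure, on paths indexed by $t>0$, which has this entrance law and the semigroup $P^0_t$; see \cite{GG}. Comparing finite-dimensional distributions, we get
\begin{equation}\label{mQ}
\vm_o[h_1(X_t);A]=Q_o(A,\ t<\zeta),\qquad A\in\sigma(X_s:0<s\le t).
\end{equation}
Hence $X_t\to o$ in $E$ as $t\to0+$, $\vm_o$-almost everywhere. So $\vm_o\in\cE^c$. In the case of two points, $\vm_\pm:=\vm_{0\pm}$ is carried by $\Omega^\pm$. By \eqref{nQ},
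\begin{equation}\label{nm}
\vn=\vm_0\ \text{ if $\partial$ is one point},\qquad \vn=p_+\vm_++p_-\vm_-\ \text{ otherwise}.
\end{equation}

Conversely, let $\vm\in\cE^c$ and put $\pi_\eps(B)=\vm[h_1(X_\eps);X_\eps\in B]$. By the Markov property,
\[
c_1\pi_\eps(B)=\vm[1-\e^{-(\zeta-\eps)};X_\eps\in B].
\]
The integrand is dominated by $1-\e^{-\zeta}$, and $X_\eps\to0$. So the masses of the $\pi_\eps$ are bounded, and $\pi_\eps(|y|>r)\to0$ for every $r>0$. Along a sequence $\eps\to0$, therefore, $\pi_\eps$ converges weakly on $E$ to a measure on $\partial$, with masses $a_o$ say.

For $f\in C_c(E)$ and $t>0$, right-continuity and $\vm(\zeta>t)<\infty$ give
\[
\vm[(fh_1)(X_t)]=\lim\vm[(fh_1)(X_{t+\eps})]=\lim\pi_\eps[Q_tf]=\sum_{o\in\partial}a_oQ_tf(o).
\]
Thus $\vm$ and $\sum_oa_o\vm_o$ have the same entrance law, and they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
An excursion measure dominated by $\vn$ belongs to $\cE^c$, so extremeness may be tested in $\cE^c$.

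Let $v=0$. By \eqref{notboth} and \eqref{dict}, at least one slope is infinite. So \eqref{nm} gives $\vn=\vm_o$ for some $o\in\partial$, and this is an extreme direction by Theorem \ref{cone}. Blumenthal's zero--one law for $Q_o$ and \eqref{mQ} show that $\cF_{0+}$ is trivial under $\vn$.

Let $v>0$. Then both slopes of $h_1$ are finite and positive, so $p_\pm>0$ in \eqref{nm}. Hence $\vn$ is not extreme, and $\Omega^+\in\cF_{0+}$ is not trivial.
\end{proof}

\subsection{Sample path behaviors}

\begin{proof}[Proof of Corollary \ref{osc}]
The sets $\Omega^+$, $\Omega^-$ and $\Omega^{+,-}$ belong to $\cF_{0+}$ and partition the excursion paths. Also, $P^h_0$ is absolutely continuous with respect to $\vn$ on $\cF_t$. By Corollary \ref{ext}, Theorem \ref{PRI}(c) and reflection, it suffices to show that $\vn(\Omega^+)>0$ if and only if $X$ creeps upward.

Let $G_t$ be the event that $X$ has a zero in $(0,t)$ and is positive from its last zero before $t$ until time $t$. Under $\int P_x\dd x$, the reversed path $(X_{(t-s)-})_{s\le t}$ is the dual process started from Lebesgue measure \cite[Section II.1]{Ber}. Almost surely $X$ has no jump from or to $0$, by the compensation formula and the absolute continuity of $U_q$. Therefore
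\[
\int P_x(G_t)\dd x=\int_0^\infty P_0(T_y<t,\ X_s<y\text{ for all }s<T_y)\dd y .
\]
Multiply by $\e^{-t}$ and integrate in $t$. On the left, use the strong Markov property at $T_0$ and the compensation formula for excursions. These produce the factors $\int P_x[\e^{-T_0}]\dd x=c_1$ and $1/\vn[1-\e^{-\zeta}]=1/c_1$, which cancel. We obtain
\[
\int_0^\infty\e^{-t}\vn(X_s>0\text{ for }0<s\le t)\dd t=\int_0^\infty P_0[\e^{-T_y};X_s<y\text{ for all }s<T_y]\dd y .
\]
The left-hand side is positive if and only if $\vn(\Omega^+)>0$. A process of unbounded variation enters $(y,\infty)$ immediately from $y$ \cite[Section VI.3]{Ber}. So the right-hand side is positive if and only if $X$ creeps upward.
\end{proof}

\subsection{Remark on the hypotheses of Ikeda--Watanabe and Takeda}

The limit relation below is obtained in \cite{Y10} from monotonicity of the exponent, and it is assumed in \cite[Theorem 3.3]{IW} and in \cite{Tak}. It is in fact automatic under {\bf (B)}.

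\begin{proposition}
Assume {\rm(R)} and {\bf (B)}. Then, for all $q>0$ and $y\ne0$,
\[
\lim_{x\to0}\frac{u_q(y-x)-u_q(y)}{h_q(x)}=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{basic}, $U^0_q$ has the continuous density
\[
u^0_q(x,y)=u_q(y-x)-u_q(y)+c_qh_q(x)u_q(y),
\]
and $u^0_q(y,y)>0$ for $y\neq0$. For $z\ne0$, the strong Markov property at $T_z$ gives
\[
u^0_q(x,y)\ge P_x[\e^{-qT_z};T_z<T_0]\,u^0_q(z,y),
\]
with equality when $y=z$. Hence $u^0_q(x,y)u^0_q(z,z)\ge u^0_q(x,z)u^0_q(z,y)$, and the same holds with $y$ and $z$ interchanged.

So, given $y\neq0$ and $\eps>0$, there is a neighborhood of $y$ on which $u^0_q(x,\cdot)$ lies between $(1\pm\eps)u^0_q(x,y)$ for all $x$. Integrate against a smooth probability density supported near $y$, and apply Lemma \ref{limit}. Letting $\eps\to0$ and shrinking the support, we get $u^0_q(x,y)/h_q(x)\to c_qu_q(y)$. This is the assertion.
\end{proof}

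\end{document}
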